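\documentclass{article}
\usepackage{indentfirst}
\usepackage[english]{babel}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}{Definition}[section]

\title{Can Pascal's Line Detect Ten Points on a Quadric Surface?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Bruxelles Problem asks for a test, carried out with joins and meets, of whether ten points
of projective 3-space lie on a quadric surface. Traves solved it by constructing four points whose
coplanarity answers the question. We give a much shorter solution. Three of the ten points are
used as a triangle and four as a tetrahedron. Projecting the other three points from vertices of the
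tetrahedron produces six lines in the plane of the triangle, and the ten points lie on a quadric
exactly when these lines meet in pairs at three collinear points. The construction can stop early
in only two ways, and in both the ten points lie on a quadric. It works for every configuration
over every field and needs no auxiliary points. The proof consists of three short lemmas of
linear algebra.
\end{abstract}

\section{Introduction}\label{s:intro}

How can one tell, by drawing lines and planes, whether ten points in space lie on a quadric
surface? The question goes back to a prize topic set in Brussels in 1825 and is known as the
Bruxelles Problem; see \cite{Traves} for its history. The permitted moves are to join two known
points by a line, to join three known points by a plane, to intersect known lines and planes, and
to observe whether an incidence holds. We call a procedure made of these moves \emph{synthetic}.
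The model for an answer comes from the plane.

\begin{thm}[Pascal, with the converse of Braikenridge and Maclaurin]\label{thm:pascal}
A plane hexagon with no three vertices collinear is inscribed in a conic if and only if its three
pairs of opposite sides meet in collinear points.
\end{thm}

The nineteenth century produced many constructions of the quadric through nine general points.
Hesse \cite{Hesse,Cayley} used the quadrics through seven of the points to find the polar plane of a
given point, and Korotkiy \cite{Korotkiy} gives a recent treatment of another classical method.
Sturmfels and Whiteley \cite{SW} showed that projectively invariant conditions can be expressed by
joins and meets once certain special positions are excluded. Ciliberto and Miranda \cite{CM} found
tests of Pascal type for several special arrangements of ten points.

The closest work to ours is the solution of Traves \cite{Traves}, which covers all configurations.
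An extended case analysis there either settles the question or finds three skew lines and a
tetrahedron among the points. Computer algebra then supplies a basis for the quadrics through six
of the points. Finally, von Staudt's constructions of products and reciprocals assemble four test
points, one coordinate at a time, and these are coplanar if and only if the ten points lie on a
quadric. We prove the same result in the following form.

\begin{thm}\label{thm:main}
There is a synthetic procedure that takes any ten points of $\mathbb{P}^3$ over any field, not
necessarily distinct, uses no other points as input, and has one of two outcomes.
\begin{enumerate}
\item[(a)] It stops early, and the ten points lie on a quadric surface.
\item[(b)] It constructs a plane $\pi$ and three points $R_1,R_2,R_3$ of $\pi$ that are collinear
if and only if the ten points lie on a quadric surface.
\end{enumerate}
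In case (b) at least four of the given points lie off $\pi$. If $R_0$ is any point off $\pi$, then the
four points $R_0,R_1,R_2,R_3$ are coplanar if and only if the ten points lie on a quadric surface.
\end{thm}

Here is the idea. Split the ten points into a triangle, a tetrahedron with no vertex in the plane
$\pi$ of the triangle, and three further points. The quadrics through the first seven points have
an explicit basis of three forms, however special the points are, so the problem becomes the
vanishing of a $3\times3$ determinant. A chain of three projections carries each further point to a
point of $\pi$ that has two entries of the matrix as coordinates. If the diagonal entries are
nonzero, these points give six lines that meet in pairs at the columns of the matrix, once its rows
are rescaled. If no ordering of the rows makes all the diagonal entries nonzero, the determinant is
zero.

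Several ingredients are borrowed. Working with the quadrics through seven points goes back at least
to Hesse. Evaluating a basis of quadrics at the leftover points, and reading the columns of the
resulting matrix as test points, is the plan of \cite{Traves}. Multiplying coordinates by composing
projections is an idea of von Staudt. Two further classical connections are noted in Sections
\ref{ss:test} and \ref{s:open}. What we add is the chain of projections in Lemma
\ref{lem:transfer} and its use in a test that needs no general position hypothesis. We have not
found this test in earlier work, though the classical literature is too large for us to rule that
out. The proof does not rely on any of the results cited above.

Section \ref{s:proj} describes the chain of projections. Section \ref{s:main} constructs the test
points under two assumptions, and Section \ref{s:red} shows that the ten points lie on a quadric
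whenever the assumptions cannot be met. Section \ref{s:open} collects remarks and questions.

\section{Projections in Projective Space}\label{s:proj}

\subsection{Conventions}

We fix a field $K$. A quadric surface is the zero set of a nonzero quadratic form on $K^4$, so a
pair of planes counts as a quadric. We use the same letter for a point of $\mathbb{P}^3$ and for a
vector representing it, and we let the zero vector represent the empty set.

Let $H$ be a plane and $T$ a point off $H$. The \emph{projection} of a point $Y\ne T$ from $T$ to
$H$ is the point $TY\cap H$. The projection of $T$ itself, or of the empty set, is declared to be
empty. In all cases the projection of $Y$ is represented by the unique vector in $H$ that differs
from $Y$ by a multiple of $T$.

\subsection{The transfer construction}\label{ss:transfer}

Fix a tetrahedron $T_0T_1T_2T_3$, that is, four points that are not coplanar, and a plane $\pi$
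containing none of its vertices. Let $w$ be a linear form defining $\pi$, and scale the vectors $T_r$
so that $w(T_r)=1$. Let $\lambda_0,\dots,\lambda_3$ be the coordinates in this basis, so that
\[
X=\sum_{r=0}^3\lambda_r(X)\,T_r \qquad\text{and}\qquad w=\lambda_0+\lambda_1+\lambda_2+\lambda_3 .
\]

\begin{defn}[Transfer]\label{def:transfer}
Let $\sigma$ be any plane and let $X$ be a point of $\sigma$. Some vertex of the tetrahedron lies
off $\sigma$; for the duration of this construction, number the vertices so that $T_0$ does. For
$r=1,2,3$ put
\[
a_r=T_0T_r\cap\sigma,\qquad b_r=T_0T_r\cap\pi ,
\]
and form the planes
\[
\sigma_0=a_1a_2a_3=\sigma,\qquad \sigma_1=b_1a_2a_3,\qquad \sigma_2=b_1b_2a_3,\qquad
\sigma_3=b_1b_2b_3=\pi .
\]
Project $X$ from $T_1$ to $\sigma_1$, project the result from $T_2$ to $\sigma_2$, and project that
result from $T_3$ to $\pi$. The outcome, which is a point of $\pi$ or is empty, is the
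\emph{transfer of $X$ from $\sigma$}.
\end{defn}

\begin{lem}\label{lem:transfer}
Every step of Definition \ref{def:transfer} is defined. If the linear form $h$ defines $\sigma$, then
the transfer of $X$ from $\sigma$ is represented by
\begin{equation}\label{eq:transfer}
\sum_{r=0}^3 h(T_r)\,\lambda_r(X)\,T_r .
\end{equation}
In particular, it does not depend on the numbering of the vertices.
\end{lem}

\begin{proof}
Rescale $h$ so that $h(T_0)=1$, and put $c_r=h(T_r)$. Then $a_r=T_r-c_rT_0$ and $b_r=T_r-T_0$.
Each of the four triples that we joined forms a basis together with $T_0$, so it does span a plane.
Substituting the triple shows that $\sigma_r$ is defined by the form
\[
h_r=\sum_{s\le r}\lambda_s+\sum_{s>r}c_s\lambda_s .
\]
Since $h_r(T_r)=1$, the projection from $T_r$ to $\sigma_r$ is defined. Now set
\[
X_r=\sum_{s\le r}c_s\lambda_s(X)\,T_s+\sum_{s>r}\lambda_s(X)\,T_s .
\]
Then $X_0=X$ and $h_r(X_r)=\sum_s c_s\lambda_s(X)=h(X)=0$. For $r\geq 1$, the vector $X_r$
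therefore lies in $\sigma_r$ and differs from $X_{r-1}$ by a multiple of $T_r$, so it represents
the projection of $X_{r-1}$. Finally, $X_3$ is the vector \eqref{eq:transfer}.
\end{proof}

\section{The main case}\label{s:main}

In this section the ten points are labeled $A_1,A_2,A_3$, $T_0,T_1,T_2,T_3$, $P_1,P_2,P_3$, and we
assume:
\begin{enumerate}
\item[(I)] the points $A_1,A_2,A_3$ span a plane $\pi$, and $T_0T_1T_2T_3$ is a tetrahedron with
no vertex on $\pi$.
\end{enumerate}
A second assumption will be added in Section \ref{ss:test}. The letters $i,j,k$ always stand for
$1,2,3$ in some order, and $L_j=A_iA_k$ is the side of the triangle opposite $A_j$.

\subsection{A net of quadrics}

Choose coordinates $[x_1:x_2:x_3:w]$ in which $A_1,A_2,A_3$ are the first three coordinate points.
Then $\pi$ is the plane $w=0$ and $L_j$ is the line $x_j=w=0$. Scale the $T_r$ and define the
$\lambda_r$ as in Section \ref{ss:transfer}. Consider the three quadratic forms
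\[
F_i=w\sum_{r=0}^3 x_j(T_r)\,x_k(T_r)\,\lambda_r\;-\;x_jx_k \qquad (i=1,2,3).
\]

\begin{lem}\label{lem:net}
The forms $F_1,F_2,F_3$ are a basis for the quadratic forms vanishing at the seven points
$A_1,A_2,A_3,T_0,\dots,T_3$. Consequently the ten points lie on a quadric if and only if the matrix
\[
M=\begin{bmatrix}
F_1(P_1)&F_2(P_1)&F_3(P_1)\\
F_1(P_2)&F_2(P_2)&F_3(P_2)\\
F_1(P_3)&F_2(P_3)&F_3(P_3)
\end{bmatrix}
\]
is singular.
\end{lem}

\begin{proof}
Both terms of $F_i$ vanish at $A_1,A_2,A_3$, and the two terms cancel at each $T_r$. Setting $w=0$
turns the $F_i$ into the monomials $-x_jx_k$, so they are independent. Let $G$ be a quadratic form
vanishing at the seven points. It has no terms in $x_1^2,x_2^2,x_3^2$, so subtracting a
suitable combination of the $F_i$ leaves a product $wg$ with $g$ linear. This product vanishes at
each $T_r$ while $w$ does not. Thus $g$ vanishes on a basis, and $g=0$. The last statement follows
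because $\sum v_iF_i$ vanishes at $P_1,P_2,P_3$ exactly when $Mv=0$.
\end{proof}

The transfer lets us see the values of these forms. For any point $X$ off $L_j$, let $X^{(j)}$ be the
transfer of $X$ from the plane $XA_iA_k$. If $X$ lies on $L_j$, let $X^{(j)}$ be empty.

\begin{lem}\label{lem:coords}
For every point $X$, the coordinates $[x_1:x_2:x_3]$ of $X^{(1)},X^{(2)},X^{(3)}$ in $\pi$ have
the form
\[
X^{(1)}=[\,*:F_3(X):F_2(X)],\quad
X^{(2)}=[F_3(X):*:F_1(X)],\quad
X^{(3)}=[F_2(X):F_1(X):*\,],
\]
where a zero triple stands for the empty set. In particular, $F_i(X)\ne0$ if and only if $X^{(j)}$
is a point off $L_k$.
\end{lem}

\begin{proof}
Let $h=w(X)\,x_j-x_j(X)\,w$. This linear form is zero if $X$ lies on $L_j$, and otherwise it defines
the plane through $X$ and $L_j$. In both cases $X^{(j)}$ is represented by the vector
\eqref{eq:transfer}. Since $w(T_r)=1$, the $x_k$-coordinate of that vector is
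\begin{align*}
\sum_r\bigl(w(X)\,x_j(T_r)-x_j(X)\bigr)\lambda_r(X)\,x_k(T_r)
&=w(X)\sum_r x_j(T_r)\,x_k(T_r)\,\lambda_r(X)-x_j(X)\,x_k(X)\\
&=F_i(X). \qedhere
\end{align*}
\end{proof}

\subsection{Constructing the test points}\label{ss:test}

Our second assumption is:
\begin{enumerate}
\item[(II)] for every ordering $i,j,k$ of $1,2,3$, the transfer $P_i^{(j)}$ is a point off $L_k$.
\end{enumerate}
By Lemma \ref{lem:coords}, this says exactly that the three diagonal entries of $M$ are nonzero.
It also ensures that $P_i^{(j)}\neq A_j$, because $A_j$ lies on $L_k$. So we can draw six lines
in $\pi$ and intersect them in pairs:
\begin{equation}\label{eq:test}
R_1=A_3P_2^{(3)}\cap A_2P_3^{(2)},\qquad
R_2=A_1P_3^{(1)}\cap A_3P_1^{(3)},\qquad
R_3=A_2P_1^{(2)}\cap A_1P_2^{(1)} .
\end{equation}

\begin{thm}\label{thm:test}
Under assumptions (I) and (II), each $R_k$ is a single point, and the ten points lie on a quadric
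if and only if $R_1,R_2,R_3$ are collinear.
\end{thm}

\begin{proof}
Divide each row of $M$ by its diagonal entry. The result is a matrix $(m_{ab})$ with ones on the
diagonal, and it is singular if and only if $M$ is. By Lemma \ref{lem:coords}, the point $P_i^{(j)}$
has $x_i=F_k(P_i)$ and $x_k=F_i(P_i)$. Hence, inside $\pi$,
\[
A_jP_i^{(j)}\ \text{ is the line }\ x_i=m_{ik}x_k,
\qquad\text{and likewise}\qquad
A_iP_j^{(i)}\ \text{ is the line }\ x_j=m_{jk}x_k .
\]
These two lines have exactly one common point, given by $(x_i,x_j,x_k)=(m_{ik},m_{jk},1)$. Thus
$R_k$ is the $k$th column of $(m_{ab})$. The three points are collinear if and only if this matrix is
singular, and Lemma \ref{lem:net} finishes the proof.
\end{proof}

\begin{rmk}\label{rmk:hexagon}
Suppose that no entry of $M$ is zero, and let $H_i$ be the point
$[1/m_{i1}:1/m_{i2}:1/m_{i3}]$ of $\pi$. The line $A_jP_i^{(j)}$ is then $A_jH_i$, so the points
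\eqref{eq:test} are the intersections of opposite sides of the hexagon $A_1H_2A_3H_1A_2H_3$. When
they are collinear, they lie on its Pascal line. The vector $(F_1,F_2,F_3)$ takes proportional values
at $H_i$ and $P_i$, so $H_i$ lies on every quadric through the first seven points and $P_i$. For general
points it is the fourth intersection of $\pi$ with the quartic curve common to those quadrics.
Cutting such pencils of quadrics with a plane is a classical approach to the nine-point problem, and
we claim no novelty for that point of view.
\end{rmk}

\section{Reduction to the main case}\label{s:red}

It remains to label the points so that (I) and (II) hold, or else to conclude that they lie on a
quadric. No choice made below ever has to be revised.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The procedure has three steps.

\smallskip
\emph{Step 1.} Choose any three of the ten points that are not collinear, call them $A_1,A_2,A_3$,
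and let $\pi$ be their plane. Among the given points off $\pi$, choose any four that are not
coplanar and call them $T_0,\dots,T_3$. If either choice is impossible, stop. The ten points are then
collinear, or those off $\pi$ lie in a second plane, so all ten lie on a pair of planes.
Otherwise (I) holds.

\smallskip
\emph{Step 2.} Construct $X^{(1)},X^{(2)},X^{(3)}$ for each of the three remaining points $X$, and
label these three points $P_1,P_2,P_3$ so that (II) holds. If none of the six labelings works, stop.
By Lemma \ref{lem:coords}, every ordering of the rows of $M$ then puts a zero on the diagonal. So all
six terms in the expansion of $\det M$ vanish, and the ten points lie on a quadric by Lemma
\ref{lem:net}.

\smallskip
\emph{Step 3.} Construct $R_1,R_2,R_3$ by \eqref{eq:test}. By Theorem \ref{thm:test} they are
collinear if and only if the ten points lie on a quadric.

\smallskip
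Each step uses only joins, intersections and incidence checks, starting from the ten given points.
Finally, the four points $T_r$ lie off $\pi$, and three points of $\pi$ are collinear if and only if
they are coplanar with a given point off $\pi$.
\end{proof}

\section{Further Remarks and Open Problems}\label{s:open}

For general points the construction is small. One drawing of $\pi$, the edges $T_0T_r$ and the points
$b_r$ takes $7$ operations. Each of the six transfers in \eqref{eq:test} takes $11$ more: the plane
$\sigma$, the points $a_2$ and $a_3$, the planes $\sigma_1$ and $\sigma_2$, and two operations for each
projection. The six lines and three test points take $9$. The total is $82$ joins and meets, apart from
incidence checks. How far can this number be lowered?

Traves \cite{Traves} asks how Pascal's Theorem can be recovered from his method. For the present
method the answer is direct. In the plane, take six general points $A_1,A_2,T_0,T_1,T_2,X$, let $\pi$
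be the line $A_1A_2$, and transfer $X$ from the line $XA_2$. The computation in Lemma \ref{lem:coords}
shows that the six points lie on a conic if and only if the transfer is $A_1$. The transfer projects
$X$ from $T_1$ to the line $b_1a_2$ and then from $T_2$ to $\pi$. So it equals $A_1$ if and only if
\[
b_1=A_1A_2\cap T_1T_0,\qquad a_2=A_2X\cap T_0T_2,\qquad XT_1\cap T_2A_1
\]
are collinear. This is Theorem \ref{thm:pascal} for the hexagon $A_1A_2XT_1T_0T_2$.

The symmetric matrix displayed in Lemma \ref{lem:coords} also has a classical meaning. For general $X$,
the lines and planes spanned by $T_0,\dots,T_3,X$ cut $\pi$ in a Desargues configuration. The matrix
represents von Staudt's polarity of that configuration, so $X^{(j)}$ is the pole of $L_j$. See
Avritzer and Lange \cite{AL} for background on these configurations.

The same transfer can be carried out in $\mathbb{P}^n$, using a hyperplane through $n$ of the points
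and a simplex on $n+1$ others. It leaves a determinant of size $\binom n2$. Our last step succeeds
because $\binom32=3$, so that the columns can be drawn as points of $\pi$. Is there an equally short
last step for fifteen points on a quadric in $\mathbb{P}^4$?

\end{document}
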